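# Finitary isomorphism of Markov sources with fractional moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two irreducible finite-state Markov sources with the same period and entropy rate can be converted into each other by a stationary invertible code that reads a finite, random number of input symbols per output symbol. This paper determines, for every $\frac12\le\theta<1$, when that number can have a finite moment of order $\theta$ in both directions: exactly when the varentropy rates also agree. Necessity is due to Harvey and Peres. We prove sufficiency, which completes the classification in this range. Neither end of the range can be extended. The construction loosely resembles the $\epsilon$-cutoff from variable-length compression. At every scale a small fraction of the probability is set aside and the rest is matched by information content. The fraction set aside is coded at a later scale, so the code makes no errors.

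## I. Introduction and summary of results

Let $X=(X_k)_{k\in\mathbb Z}$ and $Y=(Y_k)_{k\in\mathbb Z}$ be stationary sources on countable alphabets, and let $\sigma$ denote the shift. We study the following codes.

**Definition 1** ($\theta$-isomorphism). An isomorphism is an almost everywhere invertible measurable map $\Phi$ that commutes with $\sigma$ and takes the law of $X$ to that of $Y$. Its coding length $R_\Phi(x)$ is the least $n$ for which $x_{-n},\dots,x_n$ almost surely determine $\Phi(x)_0$. The sources are $\theta$-isomorphic if some isomorphism satisfies
$$\mathbb E[R_\Phi^\theta]<\infty,\qquad \mathbb E[R_{\Phi^{-1}}^\theta]<\infty. \tag{1}$$

A Markov source is a stationary irreducible chain with finitely many states. With $\imath(x^n)=-\ln\mathbb P[X^n=x^n]$, its entropy rate and varentropy rate are
$$H=\lim_{n\to\infty}\tfrac1n\mathbb E[\imath(X^n)],\qquad V=\lim_{n\to\infty}\tfrac1n\mathrm{Var}[\imath(X^n)].$$

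Keane and Smorodinsky [2], [3] showed that Markov sources of equal period and entropy rate admit an isomorphism with almost surely finite coding lengths. At $\theta=1$ there are further obstructions, found by Parry [4], Krieger [5] and Schmidt [6]. In particular, memoryless sources are $1$-isomorphic only if their distributions are permutations of each other [6]. At the other end, Gabor showed that memoryless sources of equal entropy are $\theta$-isomorphic for all $\theta<\frac12$ (see [8, Sec. 1]).

For the range in between, Harvey and Peres [7, Sec. 6] proved that if two Markov sources have the same $H$ and different $V$, then every finitary factor map from one to the other has $\mathbb E[R^{1/2}]=\infty$. For each $m$, they also constructed one pair of memoryless sources that is $\theta$-isomorphic for $\theta<1-\frac1{2m}$. In that pair the first $2m-1$ moments of the information agree. This left room for an infinite sequence of invariants appearing as $\theta$ increases to $1$ [7, Sec. 7].

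Our main result settles the classification in this range.

**Theorem 1.** *Let $\frac12\le\theta<1$. Two Markov sources are $\theta$-isomorphic if and only if they have the same period, the same entropy rate and the same varentropy rate.*

To our knowledge, the existence of such isomorphisms is new even for memoryless sources.

One reason to expect Theorem 1 can be seen in a result of Kostina, Polyanskiy and Verdú [1]. Their optimal compressor gives up on the most informative $\epsilon$-fraction of the outcomes and spends about $\imath(x^n)$ nats on each of the others. For a memoryless source its average length is [1, Theorem 4]
$$L^\star_{X^n}(\epsilon)=(1-\epsilon)nH-\sqrt{\frac{nV}{2\pi}}\,e^{-(Q^{-1}(\epsilon))^2/2}+O(\ln n), \tag{2}$$
where $Q$ is the Gaussian tail function. A code obeying (1) may leave about $n^{1-\theta}$ symbols of an $n$-block undecided. After a cutoff, sources of equal entropy differ in description length by order $\sqrt n$ if their varentropies differ, and by only $O(\ln n)$ if they agree.

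Two difficulties separate this observation from a code. The outcomes that are cut off must eventually be coded exactly. Moreover, a symbol decided at one scale cannot be revised at the next, although the next scale has a mismatch of information to correct. We correct it with *counters*: sets of symbols whose information ranges over nearly $\sqrt n$ values, while a unit change can occur only at a few locally recognizable places.

Setting aside a small fraction and counting the remaining outcomes level by level of information has a parallel in [1]. Markers, fillers, intermediate sources and the thinning of couplings come from [2], [3], [10]. Counters use the bracketing of Greene and Kleitman [11], a relative of Meshalkin's code [12]. Coupling sums scale by scale is in the spirit of [15].

Section II constructs the code for sources that share a sequence of marks. Section III reduces Markov sources to that case.

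## II. Sources with common marks

### A. The setup

In this section both sources are i.i.d. Site $k$ carries a *gap* $g_k\in\{0,1,\dots\}$, two binary *marks* $\xi_k,\zeta_k$, and a *filler*. We assume the following.

(i) The gap has the same law in both sources, with an exponential tail. The marks are independent of each other and of the rest, and each equals $1$ with probability $\rho\in(0,\frac12)$.

(ii) Given gap $g$, the filler laws of the two sources have equal entropy and equal varentropy. Their nonzero probabilities are at least $e^{-C(g+1)}$.

Moment bounds alone behave poorly under composition, so we prove a stronger property.

**Definition 2.** A map $\Phi$ is $\eta$-sparse if
$$\mathbb P\big[\#\{|k|\le n: R_\Phi\circ\sigma^k>n\}>n^\eta\big]=O(n^{-1/\eta}). \tag{3}$$

By stationarity, (3) implies $\mathbb P[R_\Phi>n]=O(n^{\eta-1})$.

**Theorem 2.** *Under (i) and (ii), for every $0<\eta<1$ there is an isomorphism that preserves the gaps and is $\eta$-sparse, as is its inverse.*

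The proof occupies the rest of this section. Information is measured to base $\mathsf b=(1-\rho)/\rho$, so that changing a mark from $0$ to $1$ adds one unit.

### B. Blocks and cells

Fix $0<\delta<\frac1{100}$ and an integer $d\ge4/\delta$. Put
$$n_0=1,\qquad K_j=\lceil n_j^\delta\rceil,\qquad L_j=K_{j-1}+1,\qquad n_j=L_jn_{j-1}.$$
Then $n_j\sim n_{j-1}^{1+\delta}$ and $2^j=n_j^{o(1)}$. At level $j$ we drop the subscript, and a subscript "$-$" refers to level $j-1$. Define
$$W=\lceil\sqrt n K^{-8}\rceil,\quad U=KW,\quad \Lambda=2KU,\quad M=\lfloor\sqrt nK^{-14}\rfloor,\quad \vartheta=\frac{K^{17}}W,\quad \epsilon=K^{-d/2}.$$
Note that $K_-=o(K)$, $W_-=o(W)$, $\vartheta=o(\vartheta_-)$ and $\epsilon\le n^{-2}$.

Asymptotic notation refers to $j\to\infty$, with constants depending only on the sources, $\delta$ and $d$. The code starts at a level $j_0$, which is chosen last and large enough for all the estimates below.

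**Lemma 1.** *The marks $\zeta$ determine, equivariantly, nested partitions of $\mathbb Z$ into intervals called blocks. Level-$0$ blocks are sites, and a level-$j$ block has between $L_j$ and $2L_j$ children. Except with probability smaller than every power of $1/n$, the level-$j$ block of a given site and all its descendants are determined by the marks within distance $nK$.*

*Proof.* Appendix A. ∎

A level-$j$ block has between $n$ and $2^jn$ sites. Its *junctions* are the first sites of its children other than the first child. No site is a junction of two blocks. Let $h_i=\lfloor(L_i-1)/2\rfloor$. In a level-$i$ block, the marks $\xi$ at the first $h_i$ junctions form its *sign word*, and those at the next $h_i$ junctions form its *seed word*.

Choose constants $J_1>J_2$ such that, for large $j$,
$$n_{j-J_1}\le K,\qquad K^{24}\le n/n_{j-J_2}\le K^{25}.$$
This is possible because $1-(1+\delta)^{-J}$ increases in steps smaller than $\delta$. Let $v$ be a block of level $j\ge j_0$. Its descendants of level $j-J_2$ are its *sectors*. Their number $N$ lies in $[K^{24},K^{26}]$.

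*Counters.* Let $h=h_{j-J_1}$, which is at least a fixed positive power of $n$. Take the two sets of words of length $h$ with $\lfloor\rho h\rfloor$ and $\lfloor\rho h\rfloor+1$ ones, and delete words from the more probable set. This yields sets $\mathcal W_0,\mathcal W_1$ whose probabilities are at least $1/h$ and differ by at most $(1-\rho)^h$. A sign word in $\mathcal W_s$ has sign $s$. All other sign words are blank.

In a sector, list the signs of its level-$(j-J_1)$ blocks. Match them as brackets, with $0$ opening and $1$ closing. The unmatched signs read $1^u0^{l-u}$. With the blanks and the matched signs fixed, $u$ can take any value in $\{0,\dots,l\}$ without altering the matching. Its conditional law is uniform up to a factor $1+o(1)$.

Cut this range into intervals of $2M+1$ values and a leftover. If $u$ lies in a full interval, the nonblank sign words form a *counter* of $v$. Its *position* is $u$ minus the center of the interval. Raising the position by one raises the information by one unit.

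The following property makes counters useful.

(P) A contiguous piece of the sign string contains at most two signs that a unit change of position could flip, and they can be identified from the piece alone.

Indeed, raising $u$ flips the leftmost unmatched $0$. If that sign lies in the piece, it is also the leftmost $0$ unmatched within the piece. An earlier such $0$ would have to be matched beyond the piece, and its brackets would then enclose an unmatched sign. Lowering $u$ is symmetric.

*Seeds and environment.* The *seed* of $v$ is the concatenation of the seed words of its sectors. The *environment* consists of:

- the gaps and the marks $\zeta$;
- the blanks, the matched signs and the interval containing $u$, for every sector;
- the number of ones in every seed;
- all marks $\xi$ outside counters and seeds.

The environment has the same law in both sources, and the code will preserve it. Given the environment, the fillers, counters and seeds are independent. We call them *cells*. Counters and seeds have the same conditional laws in both sources, and seeds are uniform.

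The *inner cells* of $v$ are its fillers together with the counters and seeds of its proper descendants. The cells of $v$ are these together with its own counters and seed.

The environment is *good* at $v$ if all gaps in $v$ are at most $\ln^2n$, at least half of the sectors hold counters, and the seed has at least $n^{3N}$ possible values. Given $\zeta$, this fails with probability smaller than every power of $1/n$, for the following reasons.

- The gaps have exponential tails.
- With probability $1-o(1)$ a sector has at least $nK^{-27}$ signs, and the numbers of ones and zeros among them differ by at least $K^{1/4}M$. Then $l\ge K^{1/4}M$. So the sectors independently hold counters with probability $1-o(1)$.
- The seed has at least $NK^{2/3}$ bits, and its fraction of ones concentrates exponentially around $\rho$.

A pair of configurations, one from each source, is *admissible* if every counter of level greater than $j_0$ either is unchanged, or changes position by one and differs only in the word whose sign flips.

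*Dials.* Choose $K^{20}$ counters of $v$. Starting from some vector of positions, raise the chosen counters one at a time in cyclic order, $2\Lambda$ times in all, and keep the other positions fixed. The resulting sequence of position vectors is a *dial*, indexed by a *setting* $s\in\{-\Lambda,\dots,\Lambda\}$. Given the setting, the words are uniform subject to their signs.

There are at most $n^N$ dials. The information at setting $s$ is $s$ plus a constant. The laws at settings $s$ and $s'$ have an admissible coupling whenever $|s-s'|\le K^{20}$.

**Lemma 2.** *Let the environment be good at $v$, and let $\gamma$ be a law on the settings with $\gamma\le1/U$. The joint law of the counters of $v$ is a mixture of dials with setting law $\gamma$ and a residual of weight at most $2e^{-K/12}$.*

*Proof.* Appendix A. ∎

### C. Pairs of laws

Fix the environment. A *pair* $(P,Q)$ consists of laws on the two sources' configurations of a finite set of fillers and counters. The *heights* $A(x)$ and $B(y)$ are the information of these configurations under the true conditional laws given the environment, not under $P$ and $Q$.

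A pair is *balanced* if $A$ under $P$ and $B$ under $Q$ have equal means and equal variances. A *decomposition* is a finite mixture $(P,Q)=\sum_iw_i(P_i,Q_i)$, with the same weights on both sides.

**Definition 3.** A pair is $(t,\lambda,\Delta)$-*flexible* if the following holds. Whenever positive functions $f,\tilde f$ satisfy
$$|\ln f(a)-\ln\tilde f(b)|\le\lambda+t|a-b| \tag{4}$$
for all possible heights $a,b$, the laws proportional to $f(A)P$ and $\tilde f(B)Q$ have an admissible coupling with $|A-B|\le\Delta$.

**Definition 4.** A balanced pair is *crude of size* $\Gamma\ge1$ if it is $(0,1/\Gamma,\Gamma)$-flexible and $|A(x)-B(y)|\le\Gamma$ for all $x,y$ in the supports.

A balanced pair is *regular* at level $j$ if:

- for some $a_0,b_0$ with $|a_0-b_0|<1$, both $A-a_0$ and $B-b_0$ take the values $0,\dots,W-1$, each with probability between $(1-\vartheta)/W$ and $(1+\vartheta)/W$;
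- for $|i-i'|\le K^{18}$, the conditional laws given $A=a_0+i$ and $B=b_0+i'$ have an admissible coupling.

**Lemma 3.** *If pairs on disjoint sets of cells are $(t,\lambda,\Delta_i)$-flexible, and $\Delta=\sum_i\Delta_i$ satisfies $t\Delta\le\lambda$, then their product is $(t,\lambda-t\Delta,\Delta)$-flexible. In particular, a product of crude pairs is crude, and the sizes add.*

*Proof.* Couple the factors in order. Given the earlier ones, factor $i$ is tilted on the two sides by
$$f_i(a)=\mathbb E f(A_{<i}+a+A_{>i}),\qquad \tilde f_i(b)=\mathbb E\tilde f(B_{<i}+b+B_{>i}),$$
where the later factors have their untilted laws. Each later factor $r$ can be coupled within $\Delta_r$, by taking constant functions in Definition 3. The earlier factors are already so coupled. Hence (4) for $f,\tilde f$ with $\lambda-t\Delta$ gives (4) for $f_i,\tilde f_i$ with $\lambda$. ∎

A *load* at level $j>j_0$ is a product of at most $2L$ regular pairs of level $j-1$ and at most one crude pair of size at most $K$. A load at level $j_0$ is the pair of true laws of the fillers of a block with good environment.

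**Lemma 4.** *For every load, $\Psi(z)=\mathbb Ee^{zB}/\mathbb Ee^{zA}$ is analytic and nonzero on $|z|\le1/W$. There*
$$\Psi(z)=1+o(\vartheta)\ \text{ uniformly},\qquad \Psi'(0)=\Psi''(0)=0. \tag{5}$$
*If $j>j_0$, the load is $(1/U,\vartheta,K^{18})$-flexible, and all its heights lie within $U$ of their common mean.*

*Proof.* Consider a regular pair of level $j$, centered at its mean. On $|z|\le1/(4W)$ its two generating functions are within $0.3$ of $1$ and differ by $O(\vartheta)$. The logarithm of their ratio has a triple zero at the origin. By the Schwarz lemma, that logarithm is $O(\vartheta W^3|z|^3)=O(nK|z|^3)$. For a crude pair the same argument gives $O(\Gamma^3|z|^3)$ on $|z|\le1/(4\Gamma)$.

Summing over the factors of a load gives, on $|z|\le 1/W$,
$$|\ln\Psi|=O\big((nK_-+K^3)/W^3\big)=o(\vartheta),$$
since $\vartheta W^3\sim nK$. At level $j_0$ each filler is crude of size $O(\ln^2n)$, and the sum is $O(2^jn\ln^6n/W^3)=o(\vartheta)$. This proves (5).

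Next, tilt a regular pair of level $j$ by functions obeying (4) with $t=1/W$ and $\lambda=\vartheta$. The two resulting laws on $\{0,\dots,W-1\}$ have masses of order $1/W$ and ratio $1+O(\vartheta)$. Their quantile coupling moves by $O(\vartheta W)$. So the pair is $(1/W,\vartheta,O(K^{17}))$-flexible.

Thus every regular factor of a load is $(1/U,\vartheta_-,O(K_-^{17}))$-flexible. The crude factor is $(1/U,\vartheta_-,K)$-flexible, because $\vartheta_-+K/U\le1/K$. Here $\Delta=O(KK_-^{17})\le K^{18}$ and $\Delta/U=O(\vartheta_-W_-/W)=o(\vartheta_-)$. Lemma 3 gives the stated flexibility. Finally, the heights deviate from their mean by at most $2LW_-+K\le U$. ∎

### D. The cutoff

The next lemma fixes the contents of a load and transfers its mismatch to a dial. Only a small fraction of the probability is left over.

**Lemma 5.** *For every load there is a law $\gamma\le1/U$ with the following property. The product of the load with any dial, having setting law $\gamma$ on both sides, decomposes into regular pairs of level $j$ and one crude pair of size $n^2$ and weight at most $n\epsilon$. In each regular pair, the cells of the load take fixed values $x$ and $y$.*

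*If $j>j_0$, then $|A(x)-B(y)|\le K^{18}$, and the two setting laws are fixed functions of $(A(x),c)$ and $(B(y),c,T)$ respectively. Here $c$ is an integer within $KU$ of the mean height of the load, and $T$ belongs to a set of size $n^{O(1)}$ that does not depend on the load.*

*Proof.* Appendix B. ∎

### E. The code

For each block $v$ of level $j\ge j_0$, we decompose the true conditional laws of its cells into finitely many *classes*. On the fillers and counters, a class is a product of at most one regular pair of level $j$ and at most one crude pair. On each side, the seeds are drawn given the other cells from a kernel that may depend on the class.

The size of the crude factor is the *backlog* $\Gamma$ of the class. If there is no crude factor, then $\Gamma=0$ and the class is *clean*. All choices below depend only on the shape of $v$ and the environment of its cells, up to translation.

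*Step 1 (cutoff).* Let $j>j_0$. Choose a class for each child independently, and let $\Sigma$ be the sum of their backlogs. The regular factors form the load. The crude factors join the load if $\Sigma\le K$, and are set aside otherwise.

If the environment is good, apply Lemmas 5 and 2. Call the regular parts successes and all other parts failures. If it is not good, everything is a failure. In a failure not produced by Lemma 5, split the counters of $v$ into point masses, identical on the two sides. By Lemma 4, their product with the load is crude of size $n^2$.

Every part keeps the factors set aside and the seed kernels of the children. Its backlog is
$$\Gamma=\Sigma\,1\{\Sigma>K\}+n^2\,1\{\text{failure}\}. \tag{6}$$

At level $j_0$, do the same with the fillers as the load, leave the seed uniform, and skip Steps 2 and 3. Admissibility is vacuous at this level, so a failure is crude of size at most $n^2+O(\sum_{k\in v}(g_k+1))$.

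*Step 2 (thinning).* In a clean part, the inner fillers and counters are fixed. Split it further by drawing the inner seeds independently on the two sides. All inner cells then have fixed values $x,y$. Label the resulting class by
$$\tau=(\text{dial},c,T,a,b),$$
where $a$ and $b$ are the integer parts of the conditional information of $x$ and $y$. Seeds contribute equally to both sides, so $|a-b|\le K^{18}+1$. In a good environment there are at most $n^{N+O(1)}$ labels.

The first law of the class depends only on $(x,\tau)$, and the second only on $(y,\tau)$. For each $\tau$, regard the weights as a matrix indexed by $(x,y)$. Shifting weight around a cycle of its support preserves the row and column sums, and hence the decomposition. Do this until the support is a forest.

At most $\mathsf b^{a+1}$ configurations have information below $a+1$. The forest therefore has at most $\mathsf b^{a+1}+\mathsf b^{b+1}$ edges, while each $x$ in it has probability at most $\mathsf b^{-a}$. The expected number of clean classes with a given first inner configuration is thus at most
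$$n^{N+O(1)}\cdot2\,\mathsf b^{K^{18}+2}\le n^{2N}. \tag{7}$$
The same bound holds on the second side.

*Step 3 (seed).* Identify the values of the seed of $v$ with equal subintervals of $[0,1)$. Given the other cells of $v$ on the first side, lay the posterior probabilities of the classes end to end in $[0,1)$, with the clean classes first. Within a class, draw a uniform point of its interval and let the seed be the subinterval containing it. The mixture over classes makes the seed uniform and independent of the other cells, as required. Do the same on the second side.

Call a configuration of the cells of $v$ *resolved* if it lies in the support of exactly one class, and that class is clean. A seed value that meets a clean interval is resolved unless it straddles the right endpoint of a clean interval. By (7), on either side,
$$\mathbb P[\text{not resolved}]\le\mathbb P[\Gamma>0]+n^{-N}. \tag{8}$$

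Call two configurations *related* in $v$ if they lie in the two supports of a common class. The steps above only shrink supports. Hence configurations related in $v$ are related in every descendant of level at least $j_0$.

### F. Asymptotic analysis

**Lemma 6.** *For every $\kappa$, one can choose $d$ and then $j_0$ so that $\mathbb P[\Gamma>0\mid\zeta]\le n^{-\kappa}$ for all blocks of level $j\ge j_0$.*

*Proof.* Step 2 preserves the total clean weight. We may therefore generate the classes upward through the tree, with the backlogs obeying (6). Given $\zeta$, disjoint blocks behave independently. Averaged over the environment, a block fails with probability at most $2n\epsilon$.

Choose $J_3$ and $\alpha>0$ such that $i=j-J_3$ satisfies $n_j^\alpha\le n_i\le K_j^{1/4}$ for large $j$. We may assume $\kappa\alpha\ge3$. For large $d$, the probability that $v$ or any descendant of level above $i$ fails is at most $n_j^{-\kappa}/3$. If $i<j_0$, this finishes the proof.

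Otherwise, suppose that no such failure occurs, that all gaps in $v$ are at most $n_i$, and that at most $n_i$ level-$i$ descendants have positive backlog. Summing all possible contributions to (6) bounds each of those backlogs by $n_i^3$. Their total is at most $n_i^4\le K_j$, and it cannot grow without a failure. So $v$ is clean.

The condition on the gaps fails with probability at most $n_j^{-\kappa}/3$. By induction and independence, the last condition fails with probability at most
$$(2^jn_j\,n_i^{-\kappa})^{n_i}\le n_j^{-n_i}\le n_j^{-\kappa}/3.\qquad∎$$

*Proof of Theorem 2.* Fix the environment. Let $\mathcal R$ be the closed set of admissible pairs of full configurations that are related in every block of level at least $j_0$.

Every class has an admissible coupling, because its factors are flexible. Mix these couplings over the classes, independently in the level-$j$ blocks, and use the identity on counters and seeds of higher level. This couples the two conditional laws and meets all constraints up to level $j$. By compactness, a subsequential limit is a coupling supported on $\mathcal R$.

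By (8), Lemma 6 and the Borel–Cantelli lemma, almost surely every cell is an inner cell of some resolved block. So almost every configuration, on either side, has exactly one partner in $\mathcal R$. This defines a measure-preserving bijection $\Phi$. It commutes with the shift because the rule defining $\mathcal R$ does.

To bound the coding length, let $v$ be a resolved block of level $j>j_0$, and suppose its descendants and its input symbols are known. They determine the output in $v$, except on counters and seeds of level at least $j$. These remaining sites are of two kinds.

- Junctions of blocks of level at least $j-J_2$. There are at most $K^{27}$ of them in $v$. They include all the seeds in question and all counters of level at least $j+J_1-J_2$.
- Sign words of counters at the other levels, of which there are at most $J_1$. For each such level, (P) and admissibility leave at most two changeable words in each sector of $v$. Each word has at most $K$ sites.

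Thus the output is determined at all but $K^{28}$ sites of $v$.

Given a large $m$, take the largest $j$ with $nK\le m$. Then $m\le nK^3$, and $[-m,m]$ meets at most $3K^3$ level-$j$ blocks. Apply Lemma 1, Lemma 6 and (8). Except with probability $O(K^3n^{-\kappa})$, at most $3K^{31}\le m^{32\delta}$ sites of $[-m,m]$ have coding length above $m$. Taking $\delta<\eta/32$ and $\kappa$ large gives (3). The same argument applies to $\Phi^{-1}$. ∎

## III. Markov sources

### A. Markers

Consider an aperiodic Markov source, viewed as a sequence of transitions, and fix a state $o$. A *loop* is a path from $o$ to $o$. Raise each nonzero transition probability to the power $t$, and let $\beta(t)$ be the Perron eigenvalue of the resulting matrix. We use the standard facts [14] that
$$(\ln\beta)'(1)=-H,\qquad(\ln\beta)''(1)=V, \tag{9}$$
and that $V=0$ exactly when the source has maximal entropy on its transition graph.

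Suppose $V>0$. Then there are loops $\alpha_0,\alpha_1$ of equal length, with $\alpha_1$ strictly less probable, since otherwise $\ln\beta$ would be affine. Take two distinct first-return loops $\lambda,\mu$. For large $m$, define four *markers*
$$\lambda^m\mu\,\alpha_\xi\alpha_\zeta\,\mu,\qquad \xi,\zeta\in\{0,1\}.$$
They have equal length. Their occurrences cannot overlap, because each ends in $\mu$ and contains $\lambda^m$ only at its start.

Cutting the trajectory after each marker gives i.i.d. *segments*. A segment consists of a marker-free loop followed by a marker. The loop is its filler, the length of the loop is its gap, and $\xi,\zeta$ are its marks. The gap has an exponential tail, and the marks are independent biased bits as in (i).

### B. An intermediate source

Two Markov sources generally have different gap laws. We connect them through a third source.

**Lemma 7.** *Let $X^{(1)},X^{(2)}$ be aperiodic Markov sources with the same $H$ and the same $V>0$. For large $m$ there is a stationary source $Z$, on a countable alphabet and with markers of two types, that has the following property. For $a=1,2$, the segments of $X^{(a)}$, and those obtained by cutting $Z$ after its markers of type $a$, satisfy (i) and (ii).*

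*Proof.* Appendix C. ∎

### C. Composition

**Lemma 8.** *If $\Phi$ and $\Phi'$ are $\eta$-sparse isomorphisms, then $\mathbb P[R_{\Phi'\circ\Phi}>2n]=O(n^{3\eta-1})$.*

*Proof.* The event requires either $R_{\Phi'}(\Phi x)>n$, or some $|k|\le n$ with $R_{\Phi'}(\Phi x)\ge|k|$ and $R_\Phi(\sigma^kx)>n$. The first alternative has probability $O(n^{\eta-1})$. By stationarity, the second has probability at most $\mathbb E[D\,1\{R_\Phi>n\}]$, where
$$D=\#\{|k|\le n:R_{\Phi'}(\sigma^k\Phi x)\ge|k|\}.$$
Apply (3) to the dyadic ranges of $|k|$ above $n^{2\eta}$. It gives $D=O(n^{2\eta})$ except with probability $O(n^{-2})$. Since $D\le2n+1$, the expectation is $O(n^{3\eta-1})$. ∎

*Proof of Theorem 1.* Period and entropy rate are isomorphism invariants. Equality of the varentropy rates is necessary by the theorem of Harvey and Peres quoted in Section I.

For sufficiency we may assume aperiodicity. Indeed, if the period is $p$, the $p$-blocks starting in a fixed cyclic class form an aperiodic source with rates $pH$ and $pV$. The phase is visible from a single symbol, so an isomorphism of the block sources lifts with the same moments.

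If $V=0$, both sources have maximal entropy. By the Adler–Marcus theorem [9], [13, Ch. 9], two mixing shifts of finite type with equal entropy are images of a third under almost everywhere one-to-one sliding block codes. These codes preserve the measures of maximal entropy. Their inverses are determined between successive occurrences of a fixed word. Hence both coding lengths have exponential tails.

If $V>0$, apply Theorem 2 to the segments of $X^{(a)}$ and $Z$. The isomorphism preserves segment lengths, so it lifts to an isomorphism between $X^{(a)}$ and $Z$.

The lift and its inverse are $3\eta$-sparse. To see this, note that the law of the segments seen from time $0$ has a square-integrable density with respect to the i.i.d. law. So exceptional probabilities grow at most to a constant times their square roots. Outside an event smaller than every power of $1/n$, the $4n+1$ nearest segments are shorter than $\ln^2n$. Every time in $[-n,n]$ whose segment has coding length at most $n/\ln^3n$ then has coding length at most $n$. By (3), only $O(n^\eta\ln^5n)$ times in $[-n,n]$ remain, except with probability $n^{-1/(2\eta)+o(1)}$.

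By Lemma 8, the composition $X^{(1)}\to Z\to X^{(2)}$ and its inverse have coding length tails $O(n^{9\eta-1})$. Choose $9\eta<1-\theta$. ∎

### D. Discussion

The results of Gabor and Schmidt quoted in Section I show that Theorem 1 fails for every $\theta$ outside $[\frac12,1)$. Within this range, (2) gives it an operational form. Two finite-alphabet memoryless sources are $\theta$-isomorphic exactly when their minimum average lengths $L^\star(\epsilon)$ differ by $O(\ln n)$, for one and hence for every $0<\epsilon<1$.

*Example.* Let one memoryless source have a letter of probability $\frac14$ and twelve of probability $\frac1{16}$. Let another have six letters of probability $\frac18$ and eight of probability $\frac1{32}$. In bits, both have $H=\frac72$ and $V=\frac34$, while the third central moments of the information are $-\frac34$ and $\frac34$. The sources are $\theta$-isomorphic for every $\theta<1$, but not for $\theta=1$.

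Our isomorphism depends on $\theta$. We have not determined the best tail attainable by a single code.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $r_j=2^jn_j$. Take the shortest pattern $01\cdots1$ whose probability is at most $1/(4r_j)$. It cannot overlap itself. A site is a $j$-*beacon* if the pattern starts there in $\zeta$ and starts nowhere else within distance $r_j$.

A site is a beacon with probability of order $1/r_j$, and beacons are more than $r_j$ apart. So an interval of length $r_j$ contains one with probability bounded below. The range of dependence is $O(r_j)$. Hence an interval of length $sr_j$ contains none with probability exponentially small in $s$.

Cut at the left end of each level-$(j-1)$ block containing a $j$-beacon. At least $2L_j-1$ blocks lie between consecutive cuts. Group them from the left in runs of $L_j$, merging any remainder into the last run. These groups are the level-$j$ blocks.

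Put $\ell=r_j\ln^2n_j$. Outside an event smaller than every power of $1/n_j$, each interval of length $\ell$ within distance $10j\ell$ of the given site contains an $i$-beacon for every $i\le j$. Reconstructing one level from the previous one then loses at most $3\ell$ sites at each end of the window. A window of radius $10j\ell\le nK$ therefore suffices. ∎

*Proof of Lemma 2.* We produce the mixture by rejection sampling. Let $S=K^{20}$ and $M'=M/K$, so that $\Lambda\sim2M'\sqrt S/K$.

Positions are nearly uniform. We can therefore accept each counter independently, with probability at least $1/K$, so that an accepted position has law proportional to $e^{-u^2/(2M'^2)}$ on $[-M,M]$. Except with probability $e^{-K}$, there are enough accepted counters to form $K^2$ groups of size $S$.

Within a group, partition $\mathbb Z^S$ into paths by the rule that raises coordinate $\sum_iu_i\bmod S$. Cut each path into pieces of $2\Lambda+1$ points. With probability at least $\frac12$, the vector $u$ of positions satisfies
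$$\max_i|u_i|\le M/2,\qquad \Big|\sum_iu_i\Big|\le2M'\sqrt S.$$
Every point of its piece has the form $u'=u+r\mathbf 1+e$, with $|r|\le3\Lambda/S$ and $e\in\{0,1\}^S$. Such a point lies in $[-M,M]^S$, and
$$\big|\|u'\|^2-\|u\|^2\big|\le4|r|M'\sqrt S+Sr^2+3SM=o(M'^2).$$

So the conditional law on the piece is uniform up to a factor $1+o(1)$. It therefore dominates $\gamma/(6K)$. Each group independently yields a dial with law $\gamma$ with probability at least $1/(12K)$. Use the first group that does, and condition on all other positions. No group does with probability at most $e^{-K/12}$. ∎

## Appendix B: Proof of Lemma 5

*Smoothing.* Let $\phi(s)=(\pi U)^{-1}\operatorname{sech}(s/U)$. Then $\ln\phi$ is $1/U$-Lipschitz, and $|\phi^{(i)}|=O(U^{-i}\phi)$ for each $i$.

Let $T^*$ be the Taylor polynomial of degree $d$ of $1/\Psi$. Let $T$ be that of $\Psi$, with its coefficients rounded toward zero to multiples of $n^{-d}$. By (5), both have the form $1+O(z^3)$, and for $i\ge3$ their $i$th coefficients are $o(\vartheta)W^i$. There are $n^{O(1)}$ possibilities for $T$. Put
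$$\tilde\phi=T^*(-\partial)\phi=(1+o(\vartheta))\phi. \tag{10}$$

For real $t$,
$$|T^*(it)\,\mathbb Ee^{itB}-\mathbb Ee^{itA}|=O\big((W|t|)^{d+1}\big).$$
This follows from (5) for $|t|\le1/(2W)$, and from the coefficient bounds otherwise. The Fourier transform of $\phi$ is $\operatorname{sech}(\pi Ut/2)$. Fourier inversion gives, uniformly in $c$,
$$\mathbb E\tilde\phi(c-B)=\mathbb E\phi(c-A)+O(\epsilon^2/U). \tag{11}$$

*The new heights.* Let $I$ be uniform on $\{0,\dots,W-1\}$, with moment generating function $m(z)$. Write $\{a\}$ for the fractional part of $a$. We need variables $Z_a$ on $\{a\}+\{0,\dots,W-1\}$ and $\tilde Z_b$ on $\{b\}+\{0,\dots,W-1\}$, whose generating functions agree to order $d$ with $m(z)$ and $m(z)T(z)$ respectively.

After the fractional offset is removed, the required $i$th moment differs from that of $I$ by $o(\vartheta)W^i$. Seek probabilities of the form $(1+q(i/W))/W$, with $q$ a polynomial of degree $d$. The matrix of the resulting linear system tends to the Hilbert matrix, which is invertible. So a solution exists with $|q|=o(\vartheta)$ on $[0,1]$.

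Let $\gamma_0(s)=\mathbb E\phi(s-I)$. Taylor expansion to order $d$ gives, uniformly in $s,a,b$,
$$\mathbb E\phi(s-Z_a)=\gamma_0(s)+O(\epsilon^2/U),\qquad \mathbb E\tilde\phi(s-\tilde Z_b)=\gamma_0(s)+O(\epsilon^2/U). \tag{12}$$
For the second identity, $TT^*=1$ through degree $d$, apart from rounding errors $O(n^{-d}W^i)$ in degree $i$. All terms of higher degree contribute $O((W/U)^{d+1}/U)$.

Define
$$\gamma(s)=\nu^{-1}\big(\gamma_0(s)+\epsilon/U\big),\qquad|s|\le\Lambda.$$
The normalizer is $\nu=1+o(1)$, so $\gamma\le1/U$.

*The regular parts.* For integer $c$, put $f_c(a)=\phi(c-a)$ and $\tilde f_c(b)=\tilde\phi(c-b)$, truncated as follows.

- If $j>j_0$, set both to zero when $|c-\mathbb EA|>KU$.
- If $j=j_0$, set each to zero when its argument is farther than $KU$ from $c$.

On the possible heights, truncation removes only values of size $O(e^{-K/2}/U)$. Let $\omega_c=\mathbb Ef_c(A)$ and $\tilde\omega_c=\mathbb E\tilde f_c(B)$. They vanish for all but $n^2$ values of $c$, and by (11) they differ by $O(\epsilon^2/U)$.

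Give $c$ the weight $\min(\omega_c,\tilde\omega_c)/\nu$. Given $c$, draw $(x,y)$ from an admissible coupling of the load tilted by $f_c$ and $\tilde f_c$. For $j>j_0$, (10) and Lemma 4 provide one with $|A(x)-B(y)|\le K^{18}$. For $j=j_0$, any coupling will do.

Write $a=A(x)$ and $b=B(y)$. In the part indexed by $(c,x,y)$, give the dial the settings
$$s=c-a+Z_a,\qquad \tilde s=c-b+\tilde Z_b.$$
These are integers in $[-\Lambda,\Lambda]$. Up to a common constant, the total heights are $c+Z_a$ and $c+\tilde Z_b$. The part is balanced because $T=1+O(z^3)$. For $j>j_0$, height indices that differ by at most $K^{18}$ correspond to settings that differ by at most $2K^{18}+1\le K^{20}$. For $j=j_0$, admissibility is vacuous. Hence the part is regular.

*The remainder.* By (12), for $|s|\le\Lambda$,
$$\sum_cf_c(a)\,\mathbb P[c-a+Z_a=s]=\gamma_0(s)+O(\epsilon^2/U). \tag{13}$$
On the first side, the mass left at $(x,s)$ is $P(x)/\nu$ times
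$$\gamma_0(s)+\frac\epsilon U-\sum_c\frac{\min(\omega_c,\tilde\omega_c)}{\omega_c}f_c(a)\,\mathbb P[c-a+Z_a=s]. \tag{14}$$
By (13) this is positive. The same holds on the second side. The remainder has total weight $O(K\epsilon+n^2\epsilon^2)\le n\epsilon$. It is balanced, because the whole pair and all the other parts have matching first and second moments. Its heights differ by at most $n^2$. This completes the proof for $j=j_0$.

For $j>j_0$ we must also check flexibility. The heights of the load span at most $2U$, so $f_c(a)\le e^2\omega_c$. Also $\sum_c\mathbb P[c-a+Z_a=s]=1$. Hence (14) equals $(\epsilon/U)(1+O(\epsilon))$, and likewise on the second side.

Now tilt the remainder by functions obeying (4) with $t=0$ and $\lambda=n^{-2}$. Relative to the product of the load with a uniform setting, each side has a density $1+O(n^{-2})$ that depends only on the height and the setting. There are fewer than $n$ settings, so their quantile coupling moves by at most one. Given the two settings, the load is tilted by functions of its height that equal $1+O(n^{-2})$. Lemma 4 couples it admissibly. So the remainder is crude of size $n^2$. ∎

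## Appendix C: Proof of Lemma 7

*Generating functions.* In source $a$, give a path of length $g$ and probability $\omega$ the monomial $\omega^t(z/\beta_a(t))^g$. Write $\equiv$ for coefficientwise agreement to second order at $t=1$. By (9), $\beta_1\equiv\beta_2$.

Let $G_{aa}$, $D_a$ and $S_a$ be the sums of these monomials over all loops, over the markers, and over the marker-free loops. Unique parsing gives
$$G_{aa}=\sum_{k\ge0}S_a(D_aS_a)^k, \tag{15}$$
and this identity determines $S_a$ from $G_{aa}$ and $D_a$.

By the Perron–Frobenius theorem and analytic perturbation, there are $z_0>1$ and $r>0$ such that
$$G_{aa}=\frac{v_a(t)^2}{1-z}+E_{aa}(z,t),$$
with $v_a$ and $E_{aa}$ analytic on $|z|\le z_0$, $|t-1|\le r$. Shrinking this domain, we may assume that $v_a(t)$ stays within ten percent of $v_a(1)>0$. We may also assume that $D_a\to0$ uniformly as $m\to\infty$, since the loop $\lambda$ has probability less than $1$.

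Fix a large $g_0$, and define
$$G_{12}=G_{21}=\frac{v_1v_2z^{g_0}}{1-z},\qquad D=\mathrm{diag}(D_1,D_2),\qquad F=G(I+DG)^{-1}.$$
Then $G=\sum_kF(DF)^k$. Also $G=vv^{\mathsf T}/(1-z)+E$, with $E$ analytic. The rank-one update formula gives
$$F=E(I+DE)^{-1}+\frac{(I+ED)^{-1}vv^{\mathsf T}(I+DE)^{-1}}{1-z+v^{\mathsf T}(I+DE)^{-1}Dv}.$$

Here $o(1)$ refers to $m\to\infty$. By Rouché's theorem, the denominator has exactly one zero $z_*(t)=1+o(1)$ in $|z|\le z_0$. At $t=1$ the denominator is positive at $z=1$ and negative at $z=z_0$, so $z_*(1)>1$. On $|z|=z_0$ we have $F=G+o(1)$. The residue theorem therefore shows that the coefficients of $z^g$ satisfy
$$F_{ab,g}(t)=z_*(t)^{-g}\big(G_{ab,g}(t)+o(1)\big), \tag{16}$$
uniformly in $g$ and $t$.

*Realizing the coefficients.* For each $a,b,g$ we construct a finite set of *links* of length $g$ from type $a$ to type $b$. Their weights $\omega$ will be at least $e^{-C(g+1)}$ and will satisfy
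$$\sum\omega^t\equiv\beta_1(t)^gF_{ab,g}(t). \tag{17}$$

For $g<g_0$ and large $m$, we have $F_{ab,g}=G_{ab,g}$. Take the loops of source $a$ if $a=b$, and no links otherwise.

For $g\ge g_0$, (16) gives $\ln F_{ab,g}=O(1)+o(1)g$ on $|t-1|\le r$. The constant in $O(1)$ does not depend on $g_0$ or $m$. By Cauchy's estimates, (17) prescribes the total weight and asks for a normalized distribution with a given entropy $\hat H\in[gH/2,2gH]$ and a given varentropy $\hat V\in[gV/2,2gV]$.

To find one, put $s=2\sqrt{\hat V}$. Take three groups of equiprobable letters, of sizes $\lceil e^{\hat H+is}\rceil$ and total masses $p_i$, for $i=-1,0,1$. Let
$$x=p_1-p_{-1}\in[-\tfrac1{16},\tfrac1{16}],\qquad y=p_1+p_{-1}\in[\tfrac18,\tfrac12].$$
The entropy is $\hat H+sx+O(1)$, and the varentropy is $s^2(y-x^2)+O(s)$. For large $g_0$, the Poincaré–Miranda theorem gives $(x,y)$ at which they equal $\hat H$ and $\hat V$. All three masses are at least $\frac1{32}$, which gives the lower bound on the weights.

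*The source.* Multiply $F(I+DG)=G$ by $1-z$ and let $z\to1$ at $t=1$. This gives $FDv=v$ at $z=t=1$.

After a marker of type $a$, choose a link to type $b$ followed by a marker of source $b$. Let the probability of this choice be the weight of the link, times the probability of the marker, times $v_b(1)/v_a(1)$. These probabilities sum to one. The lengths have exponential tails because $z_*(1)>1$. Let $Z$ be the stationary version of this process, recording at each time the current link and marker and the position within them.

Between consecutive markers of type $a$, the ratios $v_b/v_a$ telescope. So the segments are i.i.d., and their marks are independent of their fillers and distributed as in $X^{(a)}$. By (17) and $G=\sum_kF(DF)^k$, the generating function of the fillers satisfies (15) to second order at $t=1$. It therefore agrees with $S_a$ to that order.

The value at $t=1$ determines the gap law. The first two derivatives determine the entropy and varentropy of the filler given each gap. Finally, the lower bounds on the weights multiply along a filler, and the total weight of the fillers of a given length is at most $1$. Thus (i) and (ii) hold. ∎
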